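\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof of the Pentagram Identities\\ for Inscribed Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof: }}{\ $\spadesuit$\par\medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\maketitle

\section{Introduction}

The pentagram map replaces a polygon in the projective plane by the polygon
whose vertices are the intersections of consecutive shortest diagonals.
Its natural domain is the space of {\it twisted $n$-gons\/}. These are the
sequences $(v_i)_{i\in\Z}$ in $\R\mathbb{P}^2$ satisfying
$$
v_{i+n}=M(v_i)
$$
for a fixed projective transformation $M$, the {\it monodromy\/}.
Taking $M$ to be the identity gives the closed polygons.

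Schwartz began the general study of this map in [{\bf S1}], and in
[{\bf S2}] he found its {\it monodromy invariants\/}
$$
O_1,\dots,O_{[n/2]},O_n,\qquad E_1,\dots,E_{[n/2]},E_n.
$$
Ovsienko, Schwartz and Tabachnikov [{\bf OST}] proved that the map is
completely integrable, with these functions as its integrals.
Our aim is a short proof of a theorem of Schwartz and Tabachnikov [{\bf ST}].

\begin{theorem}
\label{main}
If a twisted $n$-gon is inscribed in a nondegenerate conic, then $O_k=E_k$
for $k=1,\dots,[n/2]$ and for $k=n$.
\end{theorem}

The conics in [{\bf ST}, \S 3] are also nondegenerate, and this hypothesis
cannot be dropped; see \S \ref{degenerate}.

The original proof expands both sides into Laurent monomials in cross ratios,
and matches the coefficients through a series of inductions on words in three
letters. Izosimov [{\bf I}] later gave a much simpler proof, which is the
closest predecessor of ours. He writes the monodromy $M(z)$ of a rescaled
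polygon as a product of $3\times 3$ matrices, establishes the self-duality
relation $M(z)^{-1}=M(z^{-1})^{T}$ up to conjugation, and deduces the theorem
from the resulting symmetry of the spectral curve.

We keep Izosimov's idea of comparing two monodromies that depend on a
parameter. What we add is a normalization in which the map between them
depends neither on the polygon nor on the parameter. Up to a common factor,
the polynomials $\sum O_kt^k$ and $\sum E_kt^k$ are the monodromy traces of
two scalar recurrences, and the substitution
$$
h_i=g_i+g_{i-1}
$$
turns the solutions of one into the solutions of the other. One checks this
by adding two consecutive equations. That addition replaces the inductions
of [{\bf ST}], as well as the matrix self-duality relation and the spectral
curve of [{\bf I}].

We recall the invariants in \S 2, express them as traces in \S 3, and compare
the traces in \S 4. The proof ends there, and it assumes no results about the
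pentagram map. In \S 5 we add some geometric remarks, including an
explanation of the substitution.

\section{The Monodromy Invariants}

\subsection{The Corner Invariants}

Throughout, no three out of four consecutive vertices are collinear, so that
the cross ratios below are finite and nonzero. On a nondegenerate conic this
just means that any four consecutive vertices are distinct. Our convention is
$$
[z_1,z_2,z_3,z_4]=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}.
$$
Let $\ell_i$ be the line through $v_i$ and $v_{i+1}$. The {\it corner
invariants\/} are the $n$-periodic sequences
\begin{align*}
x_i&=[v_{i-2},\ v_{i-1},\ \ell_{i-2}\cap\ell_i,\ \ell_{i-2}\cap\ell_{i+1}],\\
y_i&=[v_{i+2},\ v_{i+1},\ \ell_{i+1}\cap\ell_{i-1},\ \ell_{i+1}\cap\ell_{i-2}].
\end{align*}
Joining the first quadruple to $v_{i+1}$ and the second to $v_{i-1}$, we get
\begin{equation}
\label{pencil}
x_i=[v_{i-2},v_{i-1},v_i,v_{i+2}]_{v_{i+1}},\qquad
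y_i=[v_{i+2},v_{i+1},v_i,v_{i-2}]_{v_{i-1}},
\end{equation}
where $[\,\cdots]_v$ is the cross ratio of the lines from $v$ to the four
listed points.

\subsection{The Combinatorial Definition}

Like [{\bf ST}], we work with the combinatorial definition of the invariants.
Its agreement with the geometric definition is checked in \S \ref{geometric}.

A {\it tile\/} is an arc of $2$ or $3$ distinct consecutive cells of the cycle
$\Z/n$, specified by its length and its last cell. A {\it packing\/} is a set
of pairwise disjoint tiles, possibly empty. Given $n$-periodic sequences
$(\beta_i)$ and $(\gamma_i)$, give the tile $(i-1,i)$ the weight $\beta_i$ and
the tile $(i-2,i-1,i)$ the weight $\gamma_i$. Let $Z(\beta_i;\gamma_i)$ be the
sum, over all packings, of the product of the weights of the tiles. This sum
does not change if both sequences are shifted by the same amount.

The invariants are defined by $O_n=x_1\cdots x_n$, $E_n=y_1\cdots y_n$, and
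\begin{align*}
O(t)&=1+\sum_{k=1}^{[n/2]}O_kt^k=Z(tx_i;\,-tx_{i-1}y_{i-1}x_i),\\
E(t)&=1+\sum_{k=1}^{[n/2]}E_kt^k=Z(ty_i;\,-ty_{i-1}x_iy_i).
\end{align*}
The packings by $k$ tiles are exactly the admissible monomials of weight $k$
in [{\bf ST}, \S 2.2], and the signs are the same.

\section{Reduction to Two Recurrences}

We start with the coordinates on inscribed polygons that were introduced in
[{\bf ST}, Lemma 3.1]. We include their derivation.

\begin{lemma}
\label{coordinates}
For a twisted $n$-gon inscribed in a nondegenerate conic, there are
$n$-periodic sequences of nonzero numbers $p_i,q_i$ such that
$$
p_i+q_i=1,\qquad x_i=\frac{q_i}{p_{i+1}},\qquad y_i=\frac{q_{i+1}}{p_i}.
$$
\end{lemma}

\begin{pf}
Projection from a point of the conic identifies the conic with a projective
line, and cross ratios do not depend on the center of projection. So we may
regard the $v_i$ as real numbers and erase the subscripts on the brackets in
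(\ref{pencil}). Put $q_i=[v_{i-2},v_{i-1},v_i,v_{i+1}]$ and $p_i=1-q_i$.
Number the vertices $v_{i-2},\dots,v_{i+2}$ from $1$ to $5$, and write $(jk)$
for the $j$th minus the $k$th. Then
$$
q_i=\frac{(12)(34)}{(13)(24)},\qquad p_i=\frac{(14)(23)}{(13)(24)}
$$
are nonzero, and raising all labels by one gives $q_{i+1}$ and $p_{i+1}$. Hence
$$
\frac{q_i}{p_{i+1}}=\frac{(12)(35)}{(13)(25)}=x_i,\qquad
\frac{q_{i+1}}{p_i}=\frac{(45)(13)}{(35)(14)}=y_i.
$$
If there are five distinct vertices, they determine the conic, so $M$
preserves it and $q_{i+n}=q_i$. Otherwise $v_{i+4}=v_i$ for all $i$. In that
case $x_i=y_i=1$, and we take $p_i=q_i=1/2$ instead.
\end{pf}

Next, consider a recurrence
\begin{equation}
\label{general}
f_{i+1}=a_if_i+b_if_{i-1}+c_if_{i-2}\qquad (i\in\Z)
\end{equation}
with nonzero $n$-periodic coefficients. Its solutions form a $3$-dimensional
space, on which the shift $(f_i)\mapsto(f_{i+n})$ acts. We call the trace of
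this action the {\it trace of the recurrence\/}. The standard transfer matrix
method [{\bf St}, \S 4.7] computes it.

\begin{lemma}
\label{trace}
The trace of (\ref{general}) is
$$
a_1\cdots a_n\;
Z\Bigl(\frac{b_i}{a_{i-1}a_i};\ \frac{c_i}{a_{i-2}a_{i-1}a_i}\Bigr).
$$
\end{lemma}

\begin{pf}
The matrix
$$
L_i=\begin{pmatrix}a_i&b_i&c_i\\1&0&0\\0&1&0\end{pmatrix}
$$
takes the column $(f_i,f_{i-1},f_{i-2})$ to $(f_{i+1},f_i,f_{i-1})$. So the
trace we want is
$$
\trace(L_n\cdots L_1)=
\sum_{s:\,\Z/n\to\{1,2,3\}}\ \prod_{i=1}^n (L_i)_{s_{i+1},\,s_i}.
$$
A term is nonzero just when each $s_{i+1}$ is $1$ or $s_i+1$, that is, when
$s$ splits into runs $1$, $12$ and $123$. Such sequences correspond
bijectively to packings, the tiles being the runs of length $2$ and $3$.
A run ending at $i$ contributes $a_i$, $b_i$ or $c_i$ according as its length
is $1$, $2$ or $3$. Now factor out $a_1\cdots a_n$.
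\end{pf}

Take $p_i,q_i$ from Lemma \ref{coordinates} and a real number $t\ne0$.
Our two recurrences are
\begin{align}
q_{i+1}g_{i+1}-p_{i+1}g_i&=t\,(p_ig_{i-1}-q_ig_{i-2}),\label{recO}\\
q_{i+1}h_{i+1}-p_ih_i&=t\,(p_ih_{i-1}-q_{i-1}h_{i-2}).\label{recE}
\end{align}

\begin{lemma}
\label{twotraces}
Let $\kappa=\prod_{i=1}^n p_i/q_i$. The trace of (\ref{recO}) is
$\kappa\,O(t)$, and the trace of (\ref{recE}) is $\kappa\,E(t)$.
\end{lemma}

\begin{pf}
Divide by $q_{i+1}$ and apply Lemma \ref{trace}. For (\ref{recO}) we have
$a_i=p_{i+1}/q_{i+1}$, and the tile weights are
$$
\frac{tq_i}{p_{i+1}}=tx_i,\qquad
\frac{-tq_{i-1}q_i^2}{p_{i-1}p_ip_{i+1}}=-tx_{i-1}y_{i-1}x_i.
$$
For (\ref{recE}) we have $a_i=p_i/q_{i+1}$, and the tile weights are
$$
\frac{tq_i}{p_{i-1}}=ty_{i-1},\qquad
\frac{-tq_{i-1}^2q_i}{p_{i-2}p_{i-1}p_i}=-ty_{i-2}x_{i-1}y_{i-1}.
$$
In both cases $a_1\cdots a_n=\kappa$.
\end{pf}

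\section{The Substitution}

\begin{lemma}
\label{substitution}
For $t\ne0,1$, the formula $h_i=g_i+g_{i-1}$ defines an isomorphism from the
solutions of (\ref{recO}) onto the solutions of (\ref{recE}).
\end{lemma}

\begin{pf}
Since $p_i=1-q_i$, Equation (\ref{recO}) says that
\begin{equation}
\label{key}
q_{i+1}h_{i+1}+tq_ih_{i-1}=g_i+tg_{i-1}.
\end{equation}
Adding the same equation with $i-1$ in place of $i$ gives
$$
q_{i+1}h_{i+1}+q_ih_i+t\,(q_ih_{i-1}+q_{i-1}h_{i-2})=h_i+th_{i-1},
$$
which is (\ref{recE}). If $h=0$, then $g_i+g_{i-1}=0$ by definition and
$g_i+tg_{i-1}=0$ by (\ref{key}), so $g=0$. Thus the map is injective, and both
spaces have dimension $3$.
\end{pf}

This isomorphism commutes with the shift by $n$, so the two recurrences have
the same trace. By Lemma \ref{twotraces}, $O(t)=E(t)$ for all $t\ne0,1$.
Comparing coefficients gives $O_k=E_k$ for $k\le[n/2]$. Finally,
$O_n=1/\kappa=E_n$ by Lemma \ref{coordinates}. Theorem \ref{main} is proved.

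\section{Some Geometric Remarks}

\subsection{The Meaning of the Substitution}

Identify $\R^3$ with the polynomials in $z$ of degree at most $2$, in such a
way that the point $v$ of the conic is represented by $(z-v)^2$. The tangent
lines at $v_i$ and $v_{i+1}$ then meet at the point
$$
g_i=\frac{(z-v_i)(z-v_{i+1})}{v_{i+1}-v_i}.
$$
These points are the vertices of a circumscribed polygon, and
$$
h_i=g_i+g_{i-1}=
\frac{v_{i+1}-v_{i-1}}{(v_{i+1}-v_i)(v_i-v_{i-1})}\,(z-v_i)^2
$$
represents $v_i$. Let $q_i=[v_{i-2},v_{i-1},v_i,v_{i+1}]$, and write
$u=z-v_i$, $d=v_i-v_{i-1}$ and $e=v_{i+1}-v_i$. Then
\begin{align*}
q_{i+1}h_{i+1}-q_ih_{i-1}
&=\frac{d(u-e)^2}{e(d+e)}-\frac{e(u+d)^2}{d(d+e)}\\
&=\Bigl(\frac1e-\frac1d\Bigr)u^2-2u=g_i-g_{i-1}.
\end{align*}
This is (\ref{key}) with $t=-1$. For this value of $t$, therefore,
(\ref{recO}) is the linear relation among four consecutive vertices of the
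circumscribed polygon, and (\ref{recE}) is the relation for the inscribed one.
The substitution records that each vertex of the inscribed polygon lies on a
side of the circumscribed one. Lemma \ref{substitution} shows that this
incidence persists as $t$ varies. For the behavior of the same pair of
polygons under the pentagram map, see [{\bf IP}, Proposition 6.4].

\subsection{The Geometric Definition}
\label{geometric}

The invariants can also be defined through the monodromy, as in [{\bf I}].
The link is the following result of Schwartz [{\bf S2}], which follows
quickly from Lemma~\ref{trace}.

\begin{lemma}
For any twisted $n$-gon, with $M$ lifted to $GL_3(\R)$,
$$
O_nE_n^2\,\frac{\trace^3(M)}{\det(M)}=E(-1)^3,\qquad
O_n^2E_n\,\frac{\trace^3(M^{-1})}{\det(M^{-1})}=O(-1)^3.
$$
\end{lemma}

\begin{pf}
Lift the vertices to vectors with $V_{i+n}=MV_i$. These satisfy a recurrence
(\ref{general}), and their three coordinates form a basis of its solutions.
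Modulo $V_{i+1}$, in the basis $V_{i-1},V_i$, the first quadruple in
(\ref{pencil}) is
$$
(b_i:a_i),\quad(1:0),\quad(0:1),\quad(c_{i+1}:b_{i+1}).
$$
Modulo $V_{i-1}$, in the basis $V_{i+1},V_i$, the second is
$$
(a_{i+1}:b_{i+1}),\quad(1:0),\quad(0:1),\quad(1:-a_i).
$$
Hence
$$
x_i=\frac{a_ic_{i+1}}{b_ib_{i+1}},\qquad
y_i=-\frac{b_{i+1}}{a_ia_{i+1}},\qquad
y_{i-1}x_iy_i=\frac{c_{i+1}}{a_{i-1}a_ia_{i+1}}.
$$
Lemma \ref{trace} gives $\trace(M)=a_1\cdots a_n\,E(-1)$, while
$$
\det(M)=c_1\cdots c_n=(a_1\cdots a_n)^3\,O_nE_n^2.
$$
This proves the first formula. Reversing the order of the vertices inverts $M$
and exchanges $x_i$ with $y_{-i}$, hence $O$ with $E$. This proves the second.
\end{pf}

Give each $x_i$ weight $1$ and each $y_i$ weight $-1$. The geometric
definition takes the weighted homogeneous parts of the cube roots of the two
left-hand sides. By the lemma these parts are $(-1)^kE_k$ and $(-1)^kO_k$, so
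Theorem \ref{main} says the same thing under either definition.

\subsection{Degenerate Conics}
\label{degenerate}

Izosimov [{\bf I}] points out that on a degenerate conic the identities hold
for closed polygons but can fail for twisted ones. Indeed, for a closed
polygon on a pair of lines, choose affine coordinates $(\xi,\eta)$ in which
the lines are the axes and all vertices are finite. The polygon is a limit of
closed polygons on the hyperbolas $\xi\eta=\varepsilon$, so $O_k=E_k$ by
Theorem \ref{main} and continuity. On the other hand, the twisted polygon
$v_i=(2^i,(-1)^i)$ lies on two lines and has $x_i=-4$ and $y_i=-1/4$, so that
$O_n\ne E_n$.

\section{References}

\noindent
[{\bf I}] A. Izosimov, {\it Pentagrams, inscribed polygons, and Prym
varieties\/}, Electron. Res. Announc. Math. Sci. {\bf 23} (2016), 25--40,
arXiv:1607.03558.

\medskip\noindent
[{\bf IP}] A. Izosimov, P. Pylyavskyy, {\it The dimer model and dynamical
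incidence geometry\/}, preprint (2025), arXiv:2512.15499.

\medskip\noindent
[{\bf OST}] V. Ovsienko, R. E. Schwartz, S. Tabachnikov, {\it The pentagram
map: a discrete integrable system\/}, Comm. Math. Phys. {\bf 299} (2010),
409--446.

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it The pentagram map\/}, Experiment. Math.
{\bf 1} (1992), 71--81.

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Discrete monodromy, pentagrams, and the method
of condensation\/}, J. Fixed Point Theory Appl. {\bf 3} (2008), 379--409.

\medskip\noindent
[{\bf ST}] R. E. Schwartz, S. Tabachnikov, {\it The pentagram integrals on
inscribed polygons\/}, Electron. J. Combin. {\bf 18} (2011), P171,
arXiv:1004.4311. Section and lemma numbers refer to the arXiv version.

\medskip\noindent
[{\bf St}] R. P. Stanley, {\it Enumerative Combinatorics\/}, Vol. 1, 2nd ed.,
Cambridge University Press, 2012.

\end{document}
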